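\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\zone}{\{0,1\}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\salt}{\mathrm{salt}}

\title{The Limits of Hardness Condensation by Query Reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can a Boolean function of complexity $k$ be turned into an equally hard function on few variables? In the query model, the known impossibility results concern one transformation, restriction to $O(k)$ variables. We answer the question for deterministic query complexity ($\D$) and certificate complexity ($\C$) under arbitrary query reductions, which replace each variable by a shallow decision tree over new variables.

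Our main result is that $\D$ cannot be condensed by any such reduction. For every $\varepsilon>0$ there are total functions with $\D(f)=k$ for which every reduction of depth $k^{o(1)}$, even with $2^{k^{o(1)}}$ new variables, leaves complexity at most $k^{1/2+\varepsilon}$. The exponent $1/2$ is optimal. The previous bound, due to Kayal, Mittal, Nalli, Paraashar, Polisetty, Sarma and Saurabh (2026), was $\tilde O(k^{2/3})$ for restrictions to $O(k)$ variables.

In contrast, $\C$ condenses without loss. Every function with $\C(f)=k$ has a projection on $O(k^6)$ variables with certificate complexity $\Omega(k)$. Substituting parities of $O(\log k)$ bits gives a function on $\Theta(k\log k)$ variables with linear certificate complexity. Restrictions cannot replace projections here, even if polynomially many variables stay free. These results answer two questions of Kayal et al.\ for both measures.
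\end{abstract}

\section{Introduction}

Hardness condensation shortens the input of a hard problem while keeping the problem hard. It was proposed by Buresh-Oppenheim and Santhanam \cite{BOS06} as a route to circuit lower bounds. Razborov \cite{Raz16} made it a working tool in proof complexity by replacing each variable with a parity of a few variables from a much smaller pool; see also \cite{BN20}.

G\"o\"os, Newman, Riazanov and Sokolov \cite{GNRS24} asked what can be achieved by restrictions alone. In deterministic communication complexity, restrictions suffice. Building on Hrube\v{s} \cite{Hru24}, Mackenzie \cite{Mac26} showed that every matrix of complexity $k$ has a $2^{O(k)}\times2^{O(k)}$ submatrix of complexity $\Omega(k)$.

In query complexity they do not. There is a function with $\D(f)=k$ whose restrictions to $O(k)$ variables all have complexity $\tilde O(k^{3/4})$ \cite{GNRS24}. Kayal et al.\ \cite{K+26} lowered the exponent to $2/3$ and proved the same bound for $\C$. They also showed that, for both measures, some restriction to $O(k)$ variables always retains complexity $\Omega(\sqrt k)$.

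These counterexamples have only $\mathrm{poly}(k)$ variables to begin with, and they say nothing about substitutions such as Razborov's. Accordingly, \cite[Section~6, Questions~2 and~3]{K+26} ask whether the loss disappears if $\mathrm{poly}(k)$ variables may stay free, and what happens under projections and similar reductions. Both are cases of the following question.
\begin{quote}
Given $f$ of complexity $k$, is there an efficient query reduction $g$ from $\mathrm{poly}(k)$ variables such that $f\circ g$ has complexity $\Omega(k)$?
\end{quote}
Here a \emph{reduction of depth $w$ from $N$ variables} is a map $g\colon\zone^N\to\zone^n$ each of whose output bits is computed by a decision tree of depth at most $w$. We write $f\circ g$ for $y\mapsto f(g(y))$. A reduction of depth one is a \emph{projection}. Restrictions are projections, and substituting arbitrary gadgets on $w$ bits is a reduction of depth $w$.

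\subsection{Our Results}

Our first result (proved in Section~\ref{sec:D}) answers the question negatively for $\D$, with the largest possible loss.

\begin{theorem}\label{thm:D}
For every $\varepsilon\in(0,1/2)$ there are $\delta>0$ and total functions $f\colon\zone^n\to\zone$, with $k=\D(f)$ arbitrarily large and $n\ge2^{k^\delta}$, such that
\[\D(f\circ g)\le k^{1/2+\varepsilon}\]
for every reduction $g$ of depth $w$ from $N\ge2$ variables with $N^w\le n^{1-\varepsilon}$. In particular, this holds whenever $w\le k^{\delta/3}$ and $N\le2^{k^{\delta/3}}$.
\end{theorem}

By the $\Omega(\sqrt k)$ bound of \cite[Theorem~1.5]{K+26}, the exponent $1/2$ cannot be lowered. So in the worst case, general reductions with subexponentially many variables achieve no better exponent than restrictions with $O(k)$ variables.

The range of depths is also nearly optimal, by the following version of Razborov's substitution. We include a proof, but the idea is his.

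\begin{proposition}\label{prop:xor}
Let $\mathcal M\in\{\D,\C\}$, let $f\colon\zone^n\to\zone$ have $\mathcal M(f)=k\ge1$, and put $w=\lceil\log n\rceil+2$. There is a reduction $g$ from $256kw$ variables, each output being a possibly negated parity of at most $w$ bits, with $\mathcal M(f\circ g)\ge kw/4$.
\end{proposition}

Thus depth $O(\log n)$ always suffices, and Theorem~\ref{thm:D} shows that depth $\Omega(\log n/\log N)$ can be necessary for $\D$. Our second result (proved in Section~\ref{sec:pos}) shows that for $\C$ the dependence on $n$ can be removed.

\begin{theorem}\label{thm:Cpos}
Let $f$ be a total Boolean function with $\C(f)=k\ge2$, on any number of variables.
\begin{enumerate}[label=\alph*)]
\item There is a projection $g$ from $121k^6$ variables with $\C(f\circ g)\ge k/4$.
\item There is a reduction $g$ from $m=\Theta(k\log k)$ variables, each output being a possibly negated parity of $O(\log k)$ bits, with $\C(f\circ g)=\Theta(m)$.
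\end{enumerate}
\end{theorem}

Our third result (proved in Section~\ref{sec:C}) shows that part (a) fails for restrictions. This settles the case singled out in \cite[Section~6, Question~2]{K+26}.

\begin{theorem}\label{thm:Cneg}
There are total functions $f$, with $k=\C(f)$ arbitrarily large, such that every restriction $\rho$ with at most $N\ge2$ free variables has $\C(f|_\rho)=O(k^{2/3}\log N)$.
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{|c||c|c|c|}\hline
\textbf{Measure}&\textbf{Restrictions}&\textbf{Projections}&\textbf{Depth $\mathrm{polylog}(k)$}\\\hline
$\D$&$1/2$&$1/2$&$1/2$\\\hline
$\C$&at most $2/3$&no loss&no loss\\\hline
\end{tabular}
\caption{Worst-case exponent of the complexity that can be retained on $\mathrm{poly}(k)$ variables}
\end{table}

\subsection{Proof Ideas}

\noindent{\bf Incondensability of $\D$:}
We exploit one weakness shared by all reductions. After $w$ well-chosen queries, an $N^{-w}$ fraction of any given set of output bits is known. We build a function for which this free information derandomizes a fast algorithm.

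Suppose that a subproblem has a unique certificate, which a randomized algorithm finds quickly. Suppose also that the algorithm has exponentially many seeds, and can fail only on a short list of \emph{bad} seeds determined by the certificate. Place $K$ such subproblems in a row, and give each one a \emph{check bit} for every seed. We require the check bit of every bad seed to equal a hash of the certificates of the preceding subproblems. A check bit that differs from the hash therefore identifies a good seed.

An ordinary decision tree gains nothing from this, because an adversary can make all the check bits it reads agree with the hash. After a reduction, however, the algorithm knows so many check bits that only a short list of certificate sequences agrees with all of them. It tests these lists cheaply and solves one subproblem the slow way. Every later subproblem then comes with a good seed. A row costs about as much as one subproblem, and recursion compounds this saving to a square root.

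The skeleton of the construction is borrowed. Competing rows that point to refutations of each other come from G\"o\"os, Pitassi and Watson \cite{GPW18}, and Ambainis et al.\ \cite{ABB17} used such functions to obtain quadratic randomized speedups. Cheat sheets are due to Aaronson, Ben-David and Kothari \cite{ABK16}. They were iterated in \cite{AKK16} and applied to condensation in \cite{GNRS24,K+26}. The new ingredient is the use of check bits indexed by seeds.

\medskip\noindent{\bf Incondensability of $\C$ by restrictions:}
We index cheat-sheet cells by the words of an error-correcting code. A few coordinates of the address then exclude all but one of the cells that a restriction leaves partly free.

\medskip\noindent{\bf Lossless condensation of $\C$:}
We identify variables at random, as in color coding \cite{AYZ95}. A fixed small set can become a certificate only if $\Omega(k)$ collisions occur among $k^2$ adaptively chosen variables. This is rare enough for a union bound over all small sets.

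\medskip\noindent{\bf Organization of the paper:}
Section~\ref{sec:pre} contains preliminaries. Sections~\ref{sec:D} and~\ref{sec:C} prove the negative results, and Section~\ref{sec:pos} proves the positive ones.

\section{Preliminaries}\label{sec:pre}

Logarithms are binary and $[n]=\{1,\dots,n\}$. The least depth of a decision tree for $f$ is $\D(f)$. A set $I$ of variables \emph{certifies} $f$ at $x$ if $f(x')=f(x)$ whenever $x'$ agrees with $x$ on $I$. The least size of such a set is $\C(f,x)$, and $\C(f)=\max_x\C(f,x)\le\D(f)$. Projections increase neither measure.

A partial assignment \emph{holds} if the input extends it. Two partial assignments \emph{conflict} if they give some variable different values. The next lemma is a standard halving argument; similar steps appear in \cite{GNRS24,K+26}.

\begin{lemma}\label{lem:list}
Given $M$ pairwise conflicting partial assignments, each fixing at most $c$ variables over any alphabet, one can find which of them holds, if any, with $O(c\log(M+1))$ queries.
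\end{lemma}
\begin{proof}
Suppose that $M'\ge2$ of them are consistent with the answers so far. Let $n_i$ of these fix variable $i$, and let $m_i$ of these give it its most frequent value. Counting conflicting ordered pairs gives
\[M'(M'-1)\le\sum_i(n_i^2-m_i^2)\le2\sum_in_i(n_i-m_i)\le2cM'\max_i(n_i-m_i).\]
Query a maximizing variable. Any answer eliminates at least $(M'-1)/(2c)$ assignments. After $O(c\log(M+1))$ queries at most one remains, and we test it directly.
\end{proof}

\begin{lemma}\label{lem:free}
Given $M$ decision trees of depth at most $w$ on $N$ variables, one can learn the outputs of at least $M/N^w$ of them with $w$ queries.
\end{lemma}
\begin{proof}
Pad every path to length $w$, allowing repeated queries. Query the variable that occurs most often at a root. Keep only the trees with that root, advance each to the appropriate child, and repeat. Each of the $w$ rounds keeps at least a $1/N$ fraction of the trees.
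\end{proof}

\section{Negative Results I: Incondensability of Decision Tree Complexity}\label{sec:D}

In this section we prove Theorem~\ref{thm:D}. Fix an integer $h>1/\varepsilon$. All hidden constants may depend on $h$. Let $K$ be a sufficiently large even integer, and put
\[P=K^{2h},\qquad L=\lceil K^{1/h}\rceil,\qquad\Sigma=[2^{L-2}].\]
The elements of $\Sigma$ are called \emph{seeds}.

\begin{lemma}\label{lem:seeds}
There are lists $s_v\in[K]^L$, for $v\in\Sigma$, such that for each $E\subseteq[K]$ with $|E|\le K/2$, fewer than $K$ seeds satisfy $s_v\in E^L$.
\end{lemma}
\begin{proof}
Choose the lists independently and uniformly. A given $E$ fails with probability at most $(|\Sigma|2^{-L})^K=4^{-K}$, and there are at most $2^K$ sets $E$.
\end{proof}

\subsection{The function}

A \emph{tag} is a pair consisting of a \emph{label} in $[P]\cup\{\bot\}$ and a \emph{salt} in $\mathbb Z_P$. A \emph{word} is a block of $O(\log K)$ input bits, long enough to encode injectively the tags, the integers in $[K^{2h}]$, and a special symbol $\#$. The input consists of words and single check bits. We call both \emph{entries}, and we count queries to entries unless stated otherwise.

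We define \emph{gadgets} of levels $0,\dots,h$. Each gadget has two families of partial assignments, its \emph{terms} and its \emph{refutations}. Each term $T$ has a tag and a set $\Bad(T)\subseteq\Sigma$. The \emph{core} of $T$ is its defining data with the salt of its own tag omitted. Each core thus belongs to exactly $P$ terms.

The passage from level $j$ to level $j+1$ uses functions $\psi_v$, for $v\in\Sigma$, which will be chosen in Lemma~\ref{lem:hash}. They map sequences of fewer than $K$ level-$j$ cores to $\mathbb Z_P$. For level-$j$ terms $T_1,\dots,T_i$ with $1\le i<K$, define the bit $\varphi_v(T_1,\dots,T_i)$ by
\begin{equation}\label{eq:phi}
\varphi_v(T_1,\dots,T_i)=1\iff\psi_v\bigl(\core(T_1),\dots,\core(T_i)\bigr)=\salt(T_1)+\dots+\salt(T_i).
\end{equation}

\begin{definition}[Gadgets]\label{def:gadget}
A gadget of level $0$, or \emph{leaf}, is one word. For each tag it has a term $T$ that sets the word to that tag, with $\Bad(T)=\emptyset$. Its only refutation sets the word to $\#$.

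A gadget $G$ of level $j+1$ consists of the following disjoint parts:
\begin{itemize}
\item level-$j$ gadgets $G_{a,p}$, for each \emph{row} $a\in[K]$ and \emph{position} $p\in[K]$;
\item \emph{cells} $Y_{a,\lambda}$, for $a\in[K]$ and $\lambda\in[P]$, each with one word for a tag and a field of $K^j$ words for every row $a'\ne a$;
\item \emph{check bits} $u_{a,p,v}$, for $a\in[K]$, $2\le p\le K$ and $v\in\Sigma$.
\end{itemize}
A \emph{refutation of row $a$} is a refutation of one gadget $G_{a,p}$. It sets $K^j$ leaves to $\#$. A refutation of $G$ is the union of one refutation for each row.

A term $T$ of $G$ is specified by:
\begin{itemize}
\item a row $a$ and an address $\lambda\in[P]$;
\item terms $T_p$ of $G_{a,p}$, for $p\in[K]$, each labelled $\lambda$ or $\bot$, with at most $K/2$ labelled $\bot$;
\item a refutation $R_{a'}$ of each row $a'\ne a$;
\item an arbitrary tag, which is the tag of $T$.
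\end{itemize}
As a partial assignment, $T$ contains all the $T_p$ and all the $R_{a'}$. It fills $Y_{a,\lambda}$ with its tag and, in the field of each $a'$, the sorted list of the leaves of $R_{a'}$. Finally, it sets
\begin{equation}\label{eq:check}
u_{a,p,v}=\varphi_v(T_1,\dots,T_{p-1})\qquad\text{for all }2\le p\le K\text{ and }v\in\Bad(T_p).
\end{equation}
The set $\Bad(T)$ consists of $\bigcup_p\Bad(T_p)$ together with the seeds $v$ such that $T_p$ is labelled $\bot$ for every $p$ in $s_v$.
\end{definition}

Our function $f$ takes a gadget of level $h$ as input, and equals $1$ exactly when one of its terms holds. Its input length satisfies $2^{L-2}\le n\le2^LK^{O(1)}$.

\begin{lemma}\label{lem:basic}
The following hold at each level $j$, for any choice of the functions $\psi_v$.
\begin{enumerate}[label=\alph*)]
\item Every term conflicts with every refutation and with every other term.
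\item Every term $T$ has $|\Bad(T)|\le2K^j$ and fixes $O(K^j)$ entries.
\item There are $2^{O(K^j\log K)}$ terms.
\end{enumerate}
\end{lemma}
\begin{proof}
Level $0$ is clear. Consider level $j+1$. A term with row $a$ contains a term of every gadget in that row, so it conflicts with every refutation of row $a$. Hence it conflicts with all refutations of $G$ and all terms with a different row. Two distinct terms with the same row either differ in some $T_p$, or have the same address and fill its cell differently. This proves (a).

By Lemma~\ref{lem:seeds}, $|\Bad(T)|\le K+\sum_p|\Bad(T_p)|$, so $|\Bad(T)|\le K+\dots+K^{j+1}\le2K^{j+1}$. Beyond its $K$ subterms, $T$ therefore fixes $O(K^{j+1})$ entries, and it is specified by $O(K^{j+1}\log K)$ further bits. Parts (b) and (c) follow by induction.
\end{proof}

We now choose the functions $\psi_v$, one level at a time.

\begin{lemma}\label{lem:hash}
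For each $j<h$, the functions $\psi_v$ can be chosen so that the following holds for all $V\subseteq\Sigma$ with $|V|\ge P^2$ and all $b\in\zone^V$. The sequences of level-$j$ terms that satisfy $\varphi_v(T_1,\dots,T_i)=b_v$ for all $v\in V$ have fewer than $P^2$ distinct sequences of cores.
\end{lemma}
\begin{proof}
It suffices to treat $|V|=P^2$. Choose all values of all $\psi_v$ independently and uniformly. Fix $V$, $b$ and a sequence of cores. For each value of the sum of the salts, each equation holds with probability at most $1-1/P$. So the probability that some choice of salts satisfies all the equations is at most $P(1-1/P)^{P^2}\le Pe^{-P}$. These events are independent for different sequences of cores.

By Lemma~\ref{lem:basic}(c) there are $Q=2^{O(K^h\log K)}$ sequences of cores. There are at most $2^{LP^2}$ pairs $(V,b)$. The failure probability is thus at most $(2^LQPe^{-P})^{P^2}$, which is less than $1$ because $P=K^{2h}$.
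\end{proof}

We use one routine repeatedly. Let $G$ have level $j+1$, and suppose that terms $T_1,\dots,T_K$ are known to hold in row $a$. To \emph{complete} the row, check the condition on their labels, read the cell they address, and test the listed refutations and the equations~\eqref{eq:check}. With $O(K^{j+1})$ queries, this finds the term of $G$ with row $a$ that holds, or shows that there is none.

Solving all $K^2$ subgadgets recursively and completing each row whose gadgets all have a holding term computes $f$ with $O(K^{2h})$ queries to entries. Hence
\begin{equation}\label{eq:upper}
\D(f)=O(K^{2h}\log K).
\end{equation}

\subsection{The lower bound}

Put $d_j=(K^2/2)^j$, and note that $d_j\le P$ for $j\le h$.

\begin{lemma}\label{lem:adv}
An adversary can answer up to $d_j-1$ queries to a level-$j$ gadget so that, at every moment:
\begin{enumerate}[label=\roman*)]
\item some refutation is consistent with the answers;
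\item for every label there is a core with that label, all $P$ of whose terms are consistent with the answers.
\end{enumerate}
Consequently $\D(f)\ge d_h=2^{-h}K^{2h}$.
\end{lemma}
\begin{proof}
At level $0$ no query is made, and both properties hold. Let $G$ have level $j+1$. We may assume that no entry is queried twice.

\paragraph{The strategy.}
Each $G_{a,p}$ starts \emph{open}, and its first $d_j-1$ queries are answered by its own copy of the level-$j$ strategy. When its $d_j$-th query arrives, the adversary \emph{closes} it. This means that she fixes all its entries, consistently with her earlier answers, so that a chosen term or refutation holds. She uses these values from then on.

The first $K/2-1$ gadgets to be closed in a row receive terms labelled $\bot$. Later ones receive refutations. A row is \emph{live} until one of its gadgets is closed with a refutation.

Queries to cells are answered arbitrarily. A query to $u_{a,p,v}$ is answered by $\varphi_v(T_1,\dots,T_{p-1})$ if row $a$ is live and its first $p-1$ gadgets are closed, with terms $T_1,\dots,T_{p-1}$. Otherwise it is answered by $0$.

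It remains to say how a term is chosen when $G_{a,i}$ is closed with a given label. The adversary takes a core supplied by (ii). She then considers the previously queried bits $u_{a,p,v}$ for which $G_{a,i}$ is the only open gadget among the first $p-1$. They were all answered by $0$. By~\eqref{eq:phi}, for each of them exactly one salt of $T_i$ would make $\varphi_v(T_1,\dots,T_{p-1})=1$. Fewer than $P$ queries have been made, so she can choose a salt that avoids all these values. This maintains the following invariant.
\begin{quote}
$(*)$ In a live row $a$, every queried bit $u_{a,p,v}$ for which the first $p-1$ gadgets are closed equals $\varphi_v(T_1,\dots,T_{p-1})$.
\end{quote}

\paragraph{Property (i).}
Every live row has an open gadget, which has a consistent refutation by induction. Every other row is already refuted. The union of these row refutations is consistent with the answers.

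\paragraph{Property (ii).}
Fewer than $d_{j+1}/d_j=K^2/2$ gadgets are closed, so some row $a$ is live. Fewer than $P$ queries have been made, so some cell $Y_{a,\lambda}$ is untouched. Close the open gadgets of row $a$ one at a time with label $\lambda$, choosing salts as above. Fewer than $K/2$ of the resulting terms $T_1,\dots,T_K$ are labelled $\bot$. By $(*)$, the equations~\eqref{eq:check} are consistent with the answers. Refute the other rows as in (i). Since $Y_{a,\lambda}$ is untouched, these data give a consistent term with any tag.

\medskip
At level $h$, property (i) and Lemma~\ref{lem:basic}(a) give a consistent $0$-input, and property (ii) gives a consistent $1$-input. A query to a bit is simulated by one query to an entry, so $\D(f)\ge d_h$.
\end{proof}

\subsection{A fast algorithm given a good seed}

\begin{lemma}\label{lem:solve}
For a level-$j$ gadget $G$ and a seed $v$, there is a deterministic procedure $\textsc{Solve}(G,v)$ that makes $O((KL)^j)$ queries and either fails or returns a term that holds. If a term $T$ holds and $v\notin\Bad(T)$, it returns $T$.
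\end{lemma}
\begin{proof}
We first give a procedure $\textsc{Peek}(G,v)$ that returns a label and, above level $0$, a row. We require these to be the label and row of $T$ whenever $T$ holds and $v\notin\Bad(T)$. A word that is not a tag is read as having label $\bot$. At level $0$ the procedure reads the leaf. At level $j+1$ it acts as follows.
\begin{enumerate}
\item For each row $a$, call $\textsc{Peek}(G_{a,p},v)$ for every $p$ in $s_v$. Let $\lambda_a$ be the first returned label other than $\bot$, or $1$ if there is none.
\item While two rows $a\ne a'$ remain, read the field of $a'$ in $Y_{a,\lambda_a}$. If it lists a refutation of row $a'$, test that refutation. Discard $a'$ if the refutation holds, and discard $a$ in all other cases.
\item Return the remaining row $a$ and the label stored in $Y_{a,\lambda_a}$.
\end{enumerate}
Suppose that $T$ holds, with row $a^*$ and address $\lambda$, and that $v\notin\Bad(T)$. By induction the calls in row $a^*$ return the correct labels. These are not all $\bot$, so $\lambda_{a^*}=\lambda$. In step 2, row $a^*$ survives in the role of $a$ because its cell lists refutations that hold. It survives in the role of $a'$ because no refutation of it holds. So the output is correct. The cost satisfies $A_{j+1}\le KL\cdot A_j+O(K^{j+1})$ on every input, which gives $A_j=O((KL)^j)$.

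At level $0$, \textsc{Solve} reads the leaf. At level $j+1$, it obtains a row from \textsc{Peek}, calls itself with seed $v$ on the $K$ gadgets of that row, and completes the row. It fails if any of these steps fails. Correctness follows by induction, since $\Bad(T_p)\subseteq\Bad(T)$. Its cost satisfies $S_{j+1}\le A_{j+1}+KS_j+O(K^{j+1})$, so $S_j=O((KL)^j)$.
\end{proof}

\subsection{The upper bound after a reduction}

We come to the main step, which finds good seeds deterministically.

\begin{lemma}\label{lem:reduced}
Let $g$ be a reduction of depth $w$ from $N$ variables, with $N^w\le|\Sigma|/P^2$. Then
\[\D(f\circ g)=O\bigl(wK^{h+1}L^{h-1}\log^2K\bigr).\]
\end{lemma}
\begin{proof}
The algorithm queries $y$, and all gadgets refer to the input $g(y)$. A \emph{step} is either the reading of one entry or one use of Lemma~\ref{lem:free}. Each step costs $O(w\log K)$ queries to $y$.

We define a procedure $\textsc{Eval}(G)$ that returns the term of $G$ that holds, or correctly reports that there is none. At level $0$ it reads the leaf. At level $j+1$ it runs the following stages for each row $a$. It abandons the row as soon as a call to \textsc{Eval} or \textsc{Solve} returns no term.

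\begin{description}
\item[Stage 1: Learn many check bits.]
For each $2\le p\le K$, apply Lemma~\ref{lem:free} to the trees that compute the bits $u_{a,p,v}$, $v\in\Sigma$. This reveals these bits for all $v$ in a set $V_p$ of size at least $P^2$. Define
\[\mathcal L_p=\{(T_1,\dots,T_{p-1}):\ \varphi_v(T_1,\dots,T_{p-1})=u_{a,p,v}\text{ for all }v\in V_p\}.\]
Let $\mathcal L_1$ consist of the empty sequence.

\item[Stage 2: Test the lists.]
For each position $i$, collect the terms that occur as the $i$-th member of a sequence in some $\mathcal L_p$. By Lemma~\ref{lem:hash} they have at most $KP^2$ cores, so there are at most $KP^3$ of them. They conflict pairwise. Use Lemma~\ref{lem:list} to find which of them, if any, holds in $G_{a,i}$.

This determines the largest $p^*$ such that $\mathcal L_{p^*}$ contains a sequence $(T_1,\dots,T_{p^*-1})$ all of whose members hold. It also determines that sequence.

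\item[Stage 3: Make one recursive call.]
Let $T_{p^*}=\textsc{Eval}(G_{a,p^*})$.

\item[Stage 4: Solve the remaining gadgets.]
Take $p=p^*+1,\dots,K$ in order. The terms $T_1,\dots,T_{p-1}$ found so far all hold, so by the maximality of $p^*$ their sequence is not in $\mathcal L_p$. With no further query, choose $v\in V_p$ such that
\begin{equation}\label{eq:mismatch}
u_{a,p,v}\ne\varphi_v(T_1,\dots,T_{p-1}).
\end{equation}
Let $T_p=\textsc{Solve}(G_{a,p},v)$.

\item[Stage 5: Complete the row.]
If this yields a term, return it.
\end{description}
If no row yields a term, \textsc{Eval} reports that there is none.

\paragraph{Correctness.}
By induction, any returned term holds. Conversely, suppose that a term $T$ holds, and consider its row. By Lemma~\ref{lem:basic}(a), any term found to hold in a gadget of this row is the corresponding subterm of $T$. Stage 3 succeeds by induction. In Stage 4, comparing \eqref{eq:mismatch} with \eqref{eq:check} shows that $v$ is not bad for the $p$-th subterm of $T$. So each call to \textsc{Solve} succeeds by Lemma~\ref{lem:solve}, and Stage 5 returns $T$.

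\paragraph{Query complexity.}
Let $E_j$ be the number of steps at level $j$, so that $E_0=1$. In one row, the five stages take at most $K$, $O(K^{j+1}\log K)$, $E_j$, $O(K(KL)^j)$ and $O(K^{j+1})$ steps, respectively. Hence
\[E_{j+1}\le KE_j+O(K^{j+2}L^j\log K).\]
This gives $E_h=O(K^{h+1}L^{h-1}\log K)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Suppose that $N\ge2$ and $N^w\le n^{1-\varepsilon}$. Since $n\le2^LK^{O(1)}$ and $L/\log K\to\infty$, we have $N^w\le|\Sigma|/P^2$ for large $K$. Also $w\le\log n=O(L)$ and $L^h=O(K)$. Lemma~\ref{lem:reduced} gives
\[\D(f\circ g)=O(K^{h+2}\log^2K).\]
By Lemma~\ref{lem:adv}, $k^{1/2+\varepsilon}=\Omega(K^{h+2h\varepsilon})$. As $2h\varepsilon>2$, the claimed bound holds for large $K$. Finally, $\log n\ge K^{1/h}-2$ and \eqref{eq:upper} give $n\ge2^{k^\delta}$ with $\delta=1/(3h^2)$.
\end{proof}

\section{Negative Results II: Incondensability of Certificate Complexity by Restrictions}\label{sec:C}

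In this section we prove Theorem~\ref{thm:Cneg}. For large $m$, the Gilbert--Varshamov bound gives a linear code $\mathcal A\subseteq\mathbb F_2^m$ of dimension at least $m/10$ and distance at least $m/4$. An $m\times m$ Boolean matrix has \emph{shape} $a\in\mathcal A$ if its $i$-th row is zero when $a_i=0$, and has more than $m/2$ ones when $a_i=1$.

\begin{definition}
The function $F$ takes $m\times m$ matrices $x$ and $Y_a$, for $a\in\mathcal A\setminus\{0\}$. It equals $1$ if, for some $a\ne0$, the matrix $x$ has shape $a$ and $Y_a=x$. In this section, $f$ is the OR of $m$ copies of $F$ on disjoint variables.
\end{definition}

The theorem follows from the next two lemmas.

\begin{lemma}
$\C(f)\ge m^3/40$.
\end{lemma}
\begin{proof}
A certificate for the all-zero input must certify every copy of $F$. Let $I$ be a set of fewer than $m^2/40$ variables of one copy. Fewer than $m/20$ rows of $x$ have at least $m/2$ entries in $I$. At least $2^{m/20}-1>|I|$ nonzero codewords vanish on these rows. Choose one, $a$, such that $Y_a$ avoids $I$. In the rows with $a_i=1$, set all entries of $x$ outside $I$ to $1$. Set $Y_a=x$, and leave all other variables at $0$. This is a $1$-input that vanishes on $I$.
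\end{proof}

\begin{lemma}
If $\rho$ leaves at most $N\ge2$ variables free, then $\C(f|_\rho)=O(m^2\log N)$.
\end{lemma}
\begin{proof}
A $1$-input is certified by $x$ and one $Y_a$ in a single copy, which is $2m^2$ variables. Now fix a $0$-input consistent with $\rho$, and one copy of $F$. It suffices to find $O(m\log N)$ variables whose values, together with $\rho$, exclude every $a$.

First consider the codewords $a$ for which $\rho$ fixes all of $Y_a$. If $Y_a$ does not have shape $a$, then $a$ is already excluded. The other matrices $Y_a$ all differ from $x$, and any two of them differ in at least $m^2/8$ entries. So all but at most one differ from $x$ in at least $m^2/16$ entries. There are at most $2^m$ of these, so with positive probability $O(m)$ random entries of $x$ exclude them all. One more entry excludes the exception.

At most $N$ codewords remain. Say that a row of $x$ \emph{violates} $a$ if it is not as shape $a$ prescribes. A row at which two codewords differ violates at least one of them. Hence all but at most one codeword is violated by at least $m/8$ rows. With positive probability, $O(\log N)$ random rows of $x$ exclude all remaining codewords of this kind. The exception is excluded by one violating row, or by two variables that witness $Y_a\ne x$.
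\end{proof}

\section{Positive Results: Lossless Condensation}\label{sec:pos}

We first reduce the number of variables to a polynomial in $\C(f)$.

\begin{proof}[Proof of Theorem~\ref{thm:Cpos}(a)]
Negating inputs and the output if necessary, assume that $\C(f,0)=k$ and $f(0)=0$. Let $\mathcal F$ be the family of partial assignments of size at most $k$ that force $f=1$. For $\sigma\in\mathcal F$, let $\sigma^1$ be the set of variables that it sets to $1$. No set $H$ of fewer than $k$ variables certifies the input $0$. So for every such $H$, some $\sigma\in\mathcal F$ has $\sigma^1\cap H=\emptyset$.

Let $N=121k^6$, choose $\pi\colon[n]\to[N]$ uniformly at random, and put $g(y)_i=y_{\pi(i)}$. Fix $I\subseteq[N]$ of size $\lfloor k/4\rfloor$. Call $\sigma$ \emph{blocked} if some $i\in\sigma^1$ has $\pi(i)\in I$, or has the same image as another variable of $\sigma$. If $\sigma$ is not blocked, the indicator vector $y$ of $\pi(\sigma^1)$ vanishes on $I$ and satisfies $f(g(y))=1$. Hence $I$ certifies $f\circ g$ at $0$ only if every $\sigma$ is blocked.

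To bound the probability of this event, expose the values of $\pi$ one at a time. Let $H$ be the set of exposed variables whose image lies in $I$ or is shared with another exposed variable. While $|H|<k$, take the first $\sigma$, in a fixed order, with $\sigma^1\cap H=\emptyset$, and expose its remaining variables. Stop if $\sigma$ is not blocked. Otherwise $H$ has grown. There are thus at most $k$ rounds and $k^2$ exposures.

Call an exposure a \emph{collision} if its value lies in $I$ or repeats an earlier value. Given the past, this has probability at most $2k^2/N$. The size of $H$ is at most twice the number of collisions. If every $\sigma$ is blocked, the process ends with $|H|\ge k$, so at least $s=\lceil k/2\rceil$ collisions occur. This has probability at most
\[\binom{k^2}{s}\left(\frac{2k^2}{N}\right)^s\le\left(\frac{4ek^3}{N}\right)^s.\]
There are at most $N^{s/2}$ sets $I$, and $4ek^3/\sqrt N=4e/11<1$. So for some $\pi$, no set of size $\lfloor k/4\rfloor$ certifies $f\circ g$ at $0$.
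\end{proof}

Next we analyze substitution by parities. The argument is a linear-algebraic form of the closure arguments used in \cite{Raz16,BN20}. For vectors $A_1,\dots,A_n$ over $\mathbb F_2$, write $A_S=\sum_{i\in S}A_i$.

\begin{lemma}\label{lem:matrix}
Let $w=\lceil\log n\rceil+2$ and $m=256kw$. There are $A_1,\dots,A_n\in\mathbb F_2^m$, each of weight at most $w$, such that $A_S$ has weight at least $|S|w/2$ whenever $|S|\le k$.
\end{lemma}
\begin{proof}
Let each $A_i$ be the sum of $w$ independent uniformly random unit vectors. Suppose that $|S|=s\le k$ and that $A_S$ has weight less than $sw/2$. Then more than $sw/4$ of the $sw$ unit vectors involved repeat an earlier one. Each does so with conditional probability at most $1/256$, so the event has probability at most $2^{sw}256^{-sw/4}=2^{-sw}$. Finally, $\sum_{s\ge1}(n2^{-w})^s<1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:xor}]
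Let $g(y)_i=\langle A_i,y\rangle$, with the vectors of Lemma~\ref{lem:matrix}. For $I\subseteq[m]$ with $|I|<kw/4$, put
\[\mathcal S_I=\{S\subseteq[n]:|S|\le k,\ A_S\text{ is supported in }I\},\qquad H_I=\bigcup_{S\in\mathcal S_I}S.\]
Every $S\in\mathcal S_I$ has $|S|\le2|I|/w<k/2$, so $\mathcal S_I$ is a linear space under symmetric difference. Each element of $H_I$ lies in exactly half of its members. Therefore $|H_I|<k$.

Call $\alpha\in\zone^{H_I}$ and $\beta\in\zone^I$ \emph{compatible} if $\langle A_S,\beta\rangle=\sum_{i\in S}\alpha_i$ over $\mathbb F_2$ for all $S\in\mathcal S_I$. We claim the following.
\begin{quote}
$(\dagger)$ If $\alpha$ and $\beta$ are compatible and $x$ extends $\alpha$, then some $y$ extending $\beta$ has $f(g(y))=f(x)$.
\end{quote}
Indeed, let $J$ certify $f$ at $x$, with $|J|\le\C(f)\le k$. Consider the linear system consisting of $y|_I=\beta$ and $\langle A_i,y\rangle=x_i$ for $i\in J$. Every dependency among its left-hand sides comes from a set $S\subseteq J$ in $\mathcal S_I$. By compatibility the right-hand sides satisfy the same dependency, so the system has a solution.

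\medskip\noindent{\bf $\mathcal M=\C$:}
Negating inputs, assume that $\C(f,0)=k$. The assignments $\alpha=0$ and $\beta=0$ are compatible. Since $|H_I|<k$, some $x$ vanishing on $H_I$ has $f(x)\ne f(0)$. By $(\dagger)$, $I$ does not certify $f\circ g$ at $0$.

\medskip\noindent{\bf $\mathcal M=\D$:}
Consider an algorithm for $f\circ g$ that makes fewer than $kw/4$ queries. Let $I$ be its set of queries so far and $\beta$ the answers. The adversary maintains a compatible $\alpha$ with $\D(f|_\alpha)\ge k-|H_I|$. Initially $I=H_I=\emptyset$.

On a new query $t$, put $I'=I\cup\{t\}$. She extends $\alpha$ to $H_{I'}$ one variable at a time, each time choosing a value that lowers $\D(f|_\alpha)$ by at most one. The space $\mathcal S_I$ is the kernel of the linear functional $S\mapsto(A_S)_t$ on $\mathcal S_{I'}$. So compatibility imposes at most one new independent equation, and that equation involves $\beta_t$. She chooses $\beta_t$ to satisfy it. At the end $f|_\alpha$ is not constant, so by $(\dagger)$ the answers do not determine $f\circ g$.
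\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Cpos}(b)]
Part (a) gives a projection of $f$ on $121k^6$ variables with certificate complexity between $k/4$ and $k$. Apply Proposition~\ref{prop:xor} to it. The composed reduction consists of possibly negated parities of $O(\log k)$ bits. It has $m=\Theta(k\log k)$ variables, and the resulting certificate complexity is at least $m/1024$.
\end{proof}

\section{Conclusion}

Under general query reductions, $\C$ condenses without loss, while $\D$ can lose a full square root. The second fact also separates query complexity from communication complexity, where deterministic hardness is always present in a small submatrix \cite{Mac26}. We leave three questions open.
\begin{enumerate}
\item Do randomized and quantum query complexity condense under projections or shallow reductions? Our construction does not decide this. A random seed is good with high probability, so the function of Section~\ref{sec:D} is already easy for randomized algorithms.
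\item How many variables are needed in Theorem~\ref{thm:Cpos}(a)? We have not tried to optimize the exponent $6$, nor the exponent $2/3$ in Theorem~\ref{thm:Cneg}.
\item Lemmas~\ref{lem:seeds} and~\ref{lem:hash} are probabilistic. Is there an explicit function satisfying Theorem~\ref{thm:D}?
\end{enumerate}

\end{document}
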